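\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\be}{{\bf e}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Short Proof of Global Regularity for Axially Symmetric
Magnetohydrodynamics with a Swirling Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lei's global regularity theorem for axially
symmetric viscous, non-resistive magnetohydrodynamics with a swirl-free
velocity and a purely swirling magnetic field. The proof rests on one
weighted $L^2$ estimate of the vorticity, and it lowers the triple
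exponential bound on the solution to a single exponential. The same
estimate covers the resistive system.
\end{abstract}

\section{Introduction}

Magnetohydrodynamics (MHD) describes a conducting fluid that carries a
magnetic field and is driven by it through the Lorentz force. In a perfect
conductor the field is stretched by the flow and does not diffuse, so
viscosity is the only source of smoothing. With the physical constants
normalized, the velocity $\bu$, the magnetic field $\bB$ and the pressure
$p$ of such a fluid in $\R^3$ obey
\begin{equation}\label{iMHD}
\begin{cases}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=\Delta\bu+(\nabla\times\bB)\times\bB,\\
\partial_t\bB=\nabla\times(\bu\times\bB),\\
\nabla\cdot\bu=\nabla\cdot\bB=0.
\end{cases}
\end{equation}
Lei \cite{Lei}, who calls \eqref{iMHD} the ideal MHD, found a class of
large axially symmetric data for which it is globally well-posed. Our aim
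is an elementary proof of his theorem, in the following sharper form.

\begin{thm}\label{thm-iMHD}
Let $\bu_0,\bB_0\in H^2(\R^3)$ be axially symmetric and divergence-free,
with $u_0^\theta=B_0^r=B_0^z=0$ and $B_0^\theta/r\in L^\infty$. Then
\eqref{iMHD} has a unique global solution
$(\bu,\bB)\in C([0,\infty);H^2)$ with these data, and
\begin{equation}\label{main}
\|\bu(t)\|_{H^2}^2+\|\bB(t)\|_{H^2}^2+\int_0^t\|\nabla\bu\|_{H^2}^2\,ds
\le Ce^{C(1+t)^3},\qquad t\ge0,
\end{equation}
where $C$ depends only on $\|(\bu_0,\bB_0)\|_{H^2}$ and
$\|B_0^\theta/r\|_{L^\infty}$.
\end{thm}

The hypotheses are those of \cite[Theorem 1.1]{Lei}, and \eqref{main}
implies the bound $C\exp\exp\exp(t^{5/4})$ stated there. Cylindrical
components are defined in section 2.

Here is the idea. Dividing the vorticity $\omega^\theta$ by $r$ removes the
stretching term $\frac{u^r}{r}\omega^\theta$, but the quotient says little
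about $\omega^\theta$ far from the axis. Much of the work in earlier proofs
goes into returning from $\omega^\theta/r$ to $\omega^\theta$. However, the
division is needed only near the axis: for $r>1$ we have
$|u^r/r|\le|\bu|$, and the kinetic energy controls the stretching. We
therefore estimate
\[
\max\{1,r^{-1}\}\,\omega^\theta
\]
in $L^2$. The dissipation in this one estimate gives
$\omega^\theta\in L^2_tL^6_x$, hence $\bu\in L^2_tL^\infty_x$. Then $\bB$
is bounded by integrating along trajectories, and
$\nabla\bu\in L^1_tL^\infty_x$ by H\"older's inequality in Duhamel's
formula. Gronwall's inequality enters the a priori bounds only once, in the
final $H^2$ estimate.

The weighted estimate applies equally to the resistive system
\begin{equation}\label{RMHD}
\begin{cases}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=\Delta\bu+(\nabla\times\bB)\times\bB,\\
\partial_t\bB=\Delta\bB+\nabla\times(\bu\times\bB),\\
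\nabla\cdot\bu=\nabla\cdot\bB=0,
\end{cases}
\end{equation}
and gives the second theorem of \cite{Lei}. Here parabolic smoothing makes
the assumption on $B_0^\theta/r$ unnecessary.

\begin{thm}\label{thm-RMHD}
Let $\bu_0,\bB_0\in H^1(\R^3)$ be axially symmetric and divergence-free,
with $u_0^\theta=B_0^r=B_0^z=0$. Then \eqref{RMHD} has a unique global
solution in $C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$ with
these data. At each time $t>0$ it lies in every $H^s$.
\end{thm}

Let us describe the earlier proofs and what we take from them. Lei
\cite{Lei} first estimates $\omega^\theta/r$ in $L^2$, and then bounds
$\|u^r/r\|_{L^\infty}$ through a weighted Calder\'on--Zygmund inequality in
$\R^5$. He reaches $H^2$ by way of an $L^\infty$ estimate of $\bB$, $L^2$
and $L^4$ estimates of $\omega^\theta$, maximal parabolic regularity and a
Lipschitz estimate of $\bB$. Pan \cite{Pan} extended the theorem to the
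MHD--Boussinesq system, again with a triple exponential bound. His proof is
the closest to ours, since it does without Lei's bound on $u^r/r$. At zero
temperature it still requires three vorticity estimates, an $L^4$ estimate
of $\bB$, maximal regularity, the Calder\'on--Zygmund theorem and an $L^6$
estimate of $\nabla\bB$. Ai and Li \cite{AL} removed the assumption
$B_0^\theta/r\in L^\infty$ and weakened the one on $\bu_0$, using the bound
on $u^r/r$ and Besov spaces; we do not recover that extension. The proof
below has one vorticity estimate and no intermediate estimate of
$\nabla\bB$. It uses no Calder\'on--Zygmund theory, maximal regularity or
Littlewood--Paley decomposition.

The transport of $B^\theta/r$, and the treatment of the curl of the Lorentz
force as a $z$-derivative, come from \cite{Lei}. The cancellation for
$\omega^\theta/r$ goes back to Ladyzhenskaya \cite{Lad} and Ukhovskii and
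Yudovich \cite{UY}. Regularized or $r$-dependent weights for the swirl-free
Navier--Stokes equations appear in \cite{Lad,LMNP,FL}. Reading the magnetic
stretching term as $u^r\cdot(B^\theta/r)$ is done in $L^4$ in \cite{Pan},
and along trajectories it is the classical argument for swirl-free Euler
flows \cite[Section 4.3]{MB}. A frequency-localized form of our Duhamel
step is in \cite{AL}. That $\nabla\bu\in L^1_tL^\infty_x$ prevents blowup
for \eqref{iMHD} is due to Fan and Ozawa \cite{FO}; we prove the
quantitative form that we need. Our contribution is the use of the weight
$\max\{1,r^{-1}\}$ and the direct route from it to \eqref{main}. Apart from
textbook facts, only local well-posedness is quoted without proof.

Section 2 sets up the equations and follows $\bB$ along the flow. Theorems
\ref{thm-iMHD} and \ref{thm-RMHD} are proved in sections 3 and 4. Three
standard inequalities are verified in the appendix.

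\section{The Axially Symmetric System and A Conservation Law}

For ${\bf x}=(x_1,x_2,z)$ put $r=(x_1^2+x_2^2)^{1/2}$ and
\[
\be_r=r^{-1}(x_1,x_2,0),\qquad \be_\theta=r^{-1}(-x_2,x_1,0),\qquad
\be_z=(0,0,1).
\]
A field ${\bf v}=v^r\be_r+v^\theta\be_\theta+v^z\be_z$ is axially symmetric
if its three components depend on ${\bf x}$ only through $(r,z)$. We write
$\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $\PP$ for the orthogonal
projection of $L^2$ onto divergence-free fields.

We use the local theory of Fefferman, McCormick, Robinson and Rodrigo
\cite[Theorem 1.1 and Section 3]{FMRR}, which involves no symmetry:
\emph{for divergence-free data in $H^2(\R^3)$, the system \eqref{iMHD} has
a unique solution in $C([0,T];H^2)$, where $T>0$ depends only on a bound
for the $H^2$ norm of the data, and $\bu\in L^2(0,T;H^3)$.} Thus there is a
maximal solution on an interval $[0,T^*)$, and if $T^*<\infty$ its $H^2$
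norm is unbounded. For $t<T^*$ we have $\nabla\bu\in L^2(0,t;L^\infty)$.
Testing the equations with $\bu$ and $\bB$ gives
\begin{equation}\label{energy}
\|\bu(t)\|_2^2+\|\bB(t)\|_2^2+2\int_0^t\|\nabla\bu\|_2^2\,ds
=\|\bu_0\|_2^2+\|\bB_0\|_2^2.
\end{equation}

If $R$ is an orthogonal matrix with $R\be_z=\be_z$, the system is invariant
under
\[
(\bu,\bB)({\bf x})\mapsto
\big(R^{-1}\bu(R{\bf x}),\ (\det R)R^{-1}\bB(R{\bf x})\big).
\]
The symmetry assumed in Theorem \ref{thm-iMHD} says exactly that all these
maps fix the data. By uniqueness they fix the solution, so
\begin{equation}\label{form}
\bu=u^r\be_r+u^z\be_z,\qquad \bB=B^\theta\be_\theta,\qquad
\bom:=\nabla\times\bu=\omega^\theta\be_\theta,
\end{equation}
and these fields are axially symmetric. Set $\Pi=B^\theta/r$.

An axially symmetric field satisfies
$\be_\theta\cdot\nabla{\bf v}=r^{-1}(v^r\be_\theta-v^\theta\be_r)$. Hence,
almost everywhere,
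\begin{equation}\label{grad}
\frac{|u^r|}{r}\le|\nabla\bu|,\qquad
|\nabla(f\be_\theta)|^2=|\nabla f|^2+\frac{f^2}{r^2}
\quad\text{for } f=f(r,z).
\end{equation}
In particular $|\Pi|\le|\nabla\bB|$ and $|\bom|/r\le|\nabla\bom|$, and so
$\Pi_0\in L^2\cap L^\infty$. The same identity gives
$\bB\cdot\nabla\bB=-\Pi B^\theta\be_r$,
$\bB\cdot\nabla\bu=\frac{u^r}{r}\bB$ and
$\bom\cdot\nabla\bu=\frac{u^r}{r}\bom$. Therefore
\begin{align}
\partial_t\bu-\Delta\bu&=\PP\bG,\qquad
\bG:=\bu\times\bom-\Pi B^\theta\be_r,\label{u-eq}\\
\partial_t\bom+\bu\cdot\nabla\bom-\Delta\bom
&=\frac{u^r}{r}\bom-\partial_z(\Pi\bB),\label{om-eq}\\
\partial_t\bB+\bu\cdot\nabla\bB&=\frac{u^r}{r}\bB.\label{B-eq}
\end{align}
Every term in these equations lies in $L^2((0,t)\times\R^3)$ for $t<T^*$.

\begin{prop}[Conservation of $\Pi$]\label{prop-Pi}
For $t<T^*$ and $2\le q\le\infty$,
\[
\|\Pi(t)\|_q=\|\Pi_0\|_q,\qquad
\|\bB(t)\|_\infty\le\|\bB_0\|_\infty
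+\|\Pi_0\|_\infty\int_0^t\|\bu\|_\infty\,ds.
\]
\end{prop}

\begin{proof}
The flow of $\bu$ is bi-Lipschitz and preserves volume, and
$\bB\in H^1((0,t)\times\R^3)$. So the chain rule applies along almost every
trajectory, and gives
\[
\frac{d}{dt}\bB=\frac{u^r}{r}\,\bB,\qquad
\frac{d}{dt}r=\frac{u^r}{r}\,r.
\]
The common coefficient is integrable in time by \eqref{grad}. Hence $r$
stays positive and $\bB/r=\Pi\be_\theta$ is constant along the trajectory,
which proves the first claim. For the second, integrate
$|\frac{d}{dt}\bB|=|u^r\Pi|\le\|\Pi_0\|_\infty\|\bu\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-iMHD}}

Below, $0\le t<T^*$, and $A_1\lesssim A_2$ means $A_1\le CA_2$ with $C$
depending only on the two norms named in the theorem. By \eqref{energy},
the identity $\|\bom\|_2=\|\nabla\bu\|_2$ and Proposition \ref{prop-Pi},
\begin{equation}\label{basic}
\|\bu(t)\|_2+\|\bB(t)\|_2+\|\Pi(t)\|_2+\|\Pi(t)\|_\infty
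+\int_0^t\|\bom\|_2^2\,ds\lesssim1.
\end{equation}
We start with the weighted estimate.

\begin{lem}\label{key}
We have
\[
\|\bom(t)\|_2^2+\int_0^t\big(\|\bom\|_6^2+\|\bu\|_\infty^2\big)\,ds
\lesssim1+t.
\]
\end{lem}

\begin{proof}
To justify the computation at the axis, we truncate the weight
$\max\{1,r^{-1}\}$. For $0<\varepsilon<1$ let
\[
\rho(r)=\begin{cases}
1/\varepsilon,& r\le\varepsilon,\\
1/r,& \varepsilon\le r\le1,\\
1,& r\ge1,
\end{cases}
\qquad\qquad W=\rho\,\omega^\theta .
\]
No constant below depends on $\varepsilon$. The weight is bounded and
Lipschitz, so $|W|=|\rho\bom|\in H^1(\R^3)$. Since $\rho\ge1$, Sobolev's
inequality gives
\begin{equation}\label{sob}
\|\bom\|_6\le\|W\|_6\lesssim\|\nabla W\|_2.
\end{equation}

Test \eqref{om-eq} with $\rho^2\bom$. By \eqref{grad} and
$|\rho'|\le\rho/r$, the viscous term satisfies
\[
\nabla\bom:\nabla(\rho^2\bom)=|\nabla(\rho\bom)|^2-|\rho'|^2|\bom|^2
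=|\nabla W|^2+\Big(\frac{\rho^2}{r^2}-|\rho'|^2\Big)|\bom|^2
\ge|\nabla W|^2.
\]
Integrating by parts also in the convection and magnetic terms, we obtain
\begin{equation}\label{W}
\frac12\frac{d}{dt}\|W\|_2^2+\|\nabla W\|_2^2
\le\int\Big(\frac{\rho'}{\rho}+\frac1r\Big)u^rW^2\,dx
+\int\rho\,\Pi B^\theta\,\partial_zW\,dx.
\end{equation}
Since $\rho|B^\theta|\le|\bB|+|\Pi|$, the bounds \eqref{basic} give
$\|\rho\,\Pi B^\theta\|_2\lesssim1$. So the last integral is at most
$C+\frac14\|\nabla W\|_2^2$.

In the first integral, the factor $\rho'/\rho+1/r$ vanishes for
$\varepsilon<r<1$ and equals $1/r$ elsewhere. By \eqref{basic},
\eqref{sob} and Young's inequality, the region $r>1$ contributes at most
\[
\int|\bu||\bom|^2\,dx\le\|\bu\|_2\|\bom\|_2^{1/2}\|\bom\|_6^{3/2}
\le C\|\bom\|_2^2+\frac14\|\nabla W\|_2^2.
\]
In the region $r<\varepsilon$ we have $|u^r|/r\le|\nabla\bu|$ and
$|W|\le|\bom|/r\le|\nabla\bom|$. Finally,
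$\|W(0)\|_2\le\|\bom_0\|_2+\|\nabla\bom_0\|_2\lesssim1$. Integrating
\eqref{W} in time and using \eqref{basic} and \eqref{sob}, we find
\[
\|\bom(t)\|_2^2+\int_0^t\|\bom\|_6^2\,ds\lesssim
1+t+\int_0^t\!\!\int_{r<\varepsilon}|\nabla\bu||\nabla\bom|^2\,dx\,ds.
\]
For fixed $t<T^*$ the function $|\nabla\bu||\nabla\bom|^2$ is integrable on
$(0,t)\times\R^3$, so the last term tends to zero with $\varepsilon$. This
proves the bounds on $\bom$. The bound on $\bu$ follows from
$\|\bu\|_\infty\lesssim\|\bom\|_2+\|\bom\|_6$, which is \eqref{BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iMHD}]
Proposition \ref{prop-Pi}, Lemma \ref{key} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{B-bound}
\|\bB(t)\|_\infty\lesssim1+t.
\end{equation}
Consequently the force in \eqref{u-eq} satisfies
\[
\int_0^t\|\bG\|_6\,ds\le
\int_0^t\big(\|\bu\|_\infty\|\bom\|_6+\|\Pi\|_6\|\bB\|_\infty\big)\,ds
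\lesssim(1+t)^2.
\]
By Duhamel's formula and the heat kernel bound \eqref{heat},
\[
\|\nabla\bu(\tau)\|_\infty\lesssim\tau^{-3/4}\|\bu_0\|_6
+\int_0^\tau(\tau-s)^{-3/4}\|\bG(s)\|_6\,ds.
\]
Integrating over $0<\tau<t$, we get
\begin{equation}\label{lip}
\int_0^t\|\nabla\bu\|_\infty\,d\tau\lesssim
t^{1/4}\Big(1+\int_0^t\|\bG\|_6\,ds\Big)\lesssim(1+t)^{9/4}.
\end{equation}

It remains to estimate $Y=\|\nabla^2\bu\|_2^2+\|\nabla^2\bB\|_2^2$. This
step uses no symmetry. Differentiating \eqref{iMHD} twice, we have
\[
(\partial_t-\Delta)\nabla^2\bu
=\PP\nabla\cdot\nabla^2(\bB\otimes\bB-\bu\otimes\bu),\qquad
(\partial_t+\bu\cdot\nabla)\nabla^2\bB=g,
\]
where
$|g|\lesssim|\nabla\bu||\nabla^2\bB|+|\nabla^2\bu||\nabla\bB|
+|\nabla^3\bu||\bB|$ by Leibniz's rule. The interpolation inequality
\eqref{GN} yields
\begin{align*}
\|\nabla^2(\bB\otimes\bB-\bu\otimes\bu)\|_2
&\lesssim\big(\|\bu\|_\infty+\|\bB\|_\infty\big)Y^{1/2},\\
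\|\nabla^2\bu\|_4\|\nabla\bB\|_4
&\lesssim\big(\|\nabla\bu\|_\infty\|\nabla^2\bB\|_2\big)^{1/2}
\big(\|\bB\|_\infty\|\nabla^3\bu\|_2\big)^{1/2},
\end{align*}
and therefore
$\|g\|_2\lesssim\|\nabla\bu\|_\infty Y^{1/2}
+\|\bB\|_\infty\|\nabla^3\bu\|_2$.

Now test the two equations with $\nabla^2\bu$ and $\nabla^2\bB$. For the
first this is allowed because $\nabla^2\bu\in L^2_tH^1$ and
$\partial_t\nabla^2\bu\in L^2_tH^{-1}$. For the second it is the usual
$L^2$ identity for a transport equation with a divergence-free
$L^1_t{\rm Lip}$ velocity and a source in $L^1_tL^2$ (mollify and use
Friedrichs' commutator lemma). We obtain
\[
\frac12Y'+\|\nabla^3\bu\|_2^2\lesssim\|\nabla\bu\|_\infty Y
+\big(\|\bu\|_\infty+\|\bB\|_\infty\big)Y^{1/2}\|\nabla^3\bu\|_2,
\]
and by Young's inequality
\[
Y'+\|\nabla^3\bu\|_2^2\lesssim
\big(\|\nabla\bu\|_\infty+\|\bu\|_\infty^2+\|\bB\|_\infty^2\big)Y.
\]
By Lemma \ref{key}, \eqref{B-bound} and \eqref{lip}, the coefficient of $Y$
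has integral at most $C(1+t)^3$ over $(0,t)$. Gronwall's inequality and
\eqref{energy} now give \eqref{main} for $t<T^*$. The $H^2$ norm thus stays
bounded on bounded time intervals, so $T^*=\infty$. Uniqueness is part of
the local theory.
\end{proof}

\section{Proof of Theorem \ref{thm-RMHD}}

The system \eqref{RMHD} is a heat equation for $(\bu,\bB)$ with a
nonlinearity of Navier--Stokes type, and it has the same classical local
theory (compare \cite{ST}): \emph{divergence-free $H^1$ data give a unique
maximal solution in $C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$. It
belongs to $C^1((0,T^*);H^s)$ for every $s$, and if $T^*<\infty$ its $H^1$
norm is unbounded.}

\begin{proof}[Proof of Theorem \ref{thm-RMHD}]
Uniqueness gives \eqref{form} as before. After moving the initial time
slightly forward, we may assume that $(\bu,\bB)\in C^1([0,T^*);H^s)$ for
all $s$. The same is then true of $\Pi$, by Minkowski's inequality and the
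formula
\[
\Pi({\bf x})=\int_0^1\lambda J(\lambda x_1,\lambda x_2,z)\,d\lambda,
\qquad J=(\nabla\times\bB)\cdot\be_z=\frac1r\partial_r(rB^\theta).
\]
The induction equation now reads
$\partial_t\Pi+\bu\cdot\nabla\Pi=\Delta\Pi+\frac2r\partial_r\Pi$. For even
$q\ge2$ it gives
\[
\frac{d}{dt}\int\Pi^q\,dx=-q(q-1)\int\Pi^{q-2}|\nabla\Pi|^2\,dx
-4\pi\int_{\R}\Pi^q\big|_{r=0}\,dz\le0.
\]
Taking $q=2$ and $q\to\infty$, and using the energy inequality, we recover
\eqref{basic}. The proof of Lemma \ref{key} used the equations only through
\eqref{basic} and \eqref{om-eq}, and resistivity does not change
\eqref{om-eq}. So the lemma still holds, and it bounds $\|\nabla\bu\|_2$
and $\int_0^t\|\bu\|_\infty^2\,ds$. Finally, the right side of
\[
\partial_t\bB-\Delta\bB=-\bu\cdot\nabla\bB+u^r\Pi\,\be_\theta
\]
has length at most $2|\bu||\nabla\bB|$. Testing with $-\Delta\bB$ gives
\[
\frac{d}{dt}\|\nabla\bB\|_2^2\le2\|\bu\|_\infty^2\|\nabla\bB\|_2^2.
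\]
Hence the $H^1$ norm of the solution is bounded on bounded time intervals,
and $T^*=\infty$.
\end{proof}

\section{Appendix}

For completeness we prove the three standard inequalities used in section
3. None of them involves axial symmetry.

\begin{lem}[Elementary Inequalities]
Let $f\in H^2(\R^3)$, let ${\bf v}\in H^2(\R^3)$ be divergence-free, and
let $\bG\in L^2\cap L^6(\R^3)$. With an absolute constant $C$,
\begin{align}
\|\nabla f\|_4^2&\le C\|f\|_\infty\|\nabla^2f\|_2,\label{GN}\\
\|{\bf v}\|_\infty&\le
C\big(\|\nabla\times{\bf v}\|_2+\|\nabla\times{\bf v}\|_6\big),\label{BS}\\
\|\nabla e^{t\Delta}\PP\bG\|_\infty&\le Ct^{-3/4}\|\bG\|_6,
\qquad t>0.\label{heat}
\end{align}
\end{lem}

\begin{proof}
For \eqref{GN}, integrate by parts:
\[
\int(\partial_if)^4\,dx=-3\int f(\partial_if)^2\partial_i^2f\,dx
\le3\|f\|_\infty\|\partial_if\|_4^2\|\partial_i^2f\|_2.
\]

For \eqref{BS}, the Biot--Savart law gives
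$4\pi|{\bf v}|\le|{\bf x}|^{-2}*|\nabla\times{\bf v}|$. The kernel is in
$L^{6/5}$ on the unit ball and in $L^2$ outside it, so H\"older's
inequality applies.

For \eqref{heat}, the $k$-th derivatives of the heat kernel at time $s$
have $L^{6/5}$ norm $C_ks^{-k/2-1/4}$, so
$\|\nabla^ke^{s\Delta}\bG\|_\infty\le C_ks^{-k/2-1/4}\|\bG\|_6$. Taking
Fourier transforms, one checks that
\[
e^{t\Delta}\PP\bG=e^{t\Delta}\bG
+\int_t^\infty\nabla\big(\nabla\cdot e^{s\Delta}\bG\big)\,ds.
\]
Hence
$\|\nabla e^{t\Delta}\PP\bG\|_\infty\le
C\big(t^{-3/4}+\int_t^\infty s^{-7/4}\,ds\big)\|\bG\|_6$, which is
\eqref{heat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} X. Ai and Z. Li, Global smooth solutions to the 3D
non-resistive MHD equations with low regularity axisymmetric data,
arXiv:2101.04873.

\bibitem{FO} J. Fan and T. Ozawa, Regularity criteria for the
magnetohydrodynamic equations with partial viscous terms and the
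Leray-$\alpha$-MHD model, \emph{Kinet. Relat. Models} 2 (2009), 293--305.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L.
Rodrigo, Higher order commutator estimates and local existence for the
non-resistive MHD equations and related models, \emph{J. Funct. Anal.} 267
(2014), 1035--1056; arXiv:1401.5018.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, Weighted
energy estimates for the incompressible Navier--Stokes equations and
applications to axisymmetric solutions without swirl, arXiv:2010.00868.

\bibitem{Lad} O. A. Ladyzhenskaya, Unique global solvability of the
three-dimensional Cauchy problem for the Navier--Stokes equations in the
presence of axial symmetry, \emph{Zap. Nauchn. Sem. LOMI} 7 (1968),
155--177.

\bibitem{Lei} Z. Lei, On axially symmetric incompressible
magnetohydrodynamics in three dimensions, \emph{J. Differential Equations}
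259 (2015), 3202--3215. We refer to the version arXiv:1212.5968.

\bibitem{LMNP} S. Leonardi, J. M\'alek, J. Ne\v{c}as and M. Pokorn\'y, On
axially symmetric flows in $\R^3$, \emph{Z. Anal. Anwend.} 18 (1999),
639--649.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and
Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Pan} X. Pan, Global regularity of solutions for the 3D
non-resistive and non-diffusive MHD-Boussinesq system with axisymmetric
data, arXiv:1911.01550.

\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related
to the MHD equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of
ideal and viscous fluids filling the whole space, \emph{J. Appl. Math.
Mech.} 32 (1968), 52--61.

\end{thebibliography}

\end{document}
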